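\documentclass[11pt]{amsart}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,dsfont,hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Char}{\mathsf{Char}}
\DeclareMathOperator{\Wild}{\mathsf{Wild}}
\DeclareMathOperator{\Tame}{\mathsf{Tame}}
\DeclareMathOperator{\Weil}{\mathsf{Weil}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
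\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}_\ell}}
\newcommand{\ZG}{\mathbf{Z}(G)}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Wild Hypergeometric Sheaves with Finite Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be an irreducible hypergeometric sheaf of type $(D,m)$, $D>m$, in characteristic $p$, which is not Kummer induced. We prove that if $D\geq 29$ or $p\geq 17$, then $\cH$ has finite geometric monodromy group if and only if it belongs to one of three explicit families. No assumption is made on the structure of the group. Neither bound can be lowered, and up to twist there are only finitely many further examples in all ranks and characteristics together. The main step is a classification of the hypergeometric sheaves coming from Weil representations of finite symplectic and unitary groups.
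\end{abstract}

\maketitle

\textbf{2010 Mathematics Subject Classification:} Primary 11T23, Secondary 20C15, 20C33, 20D06

\textbf{Keywords:} Hypergeometric Sheaves, Finite Monodromy, Weil Representations, Finite Classical Groups.

\tableofcontents

\subsection*{Introduction}

By Harbater's solution \cite{Har} of Abhyankar's conjecture \cite{Ab}, a finite group is a quotient of $\pi_1(\Gm/\overline{\mathbb{F}_p})$ exactly when its largest quotient of order prime to $p$ is cyclic. That theorem exhibits no local system, and many of the known explicit ones are hypergeometric sheaves
$$\cH=\mathcal{H}yp_\psi(\chi_1,\dots,\chi_D;\rho_1,\dots,\rho_m).$$
It is therefore natural to ask which lists of characters give finite monodromy. In the tame case $D=m$ the answer comes from the theorem of Beukers and Heckman \cite{BH}; see \cite[8.17]{ESDE}. We consider the wild case, where after an inversion $D>m$.

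Katz, Rojas-Le\'on and Tiep \cite{KT2,KT4,KRLT4} determined which almost quasisimple groups can occur, and with which local monodromy at $0$. This does not determine the sheaves, because it leaves open the characters $\rho_j$ and their position relative to the $\chi_i$. Lee \cite{L1} found all the sheaves whose group is almost quasisimple with composition factor $\PSL_n(q)$, $n\geq3$, and pointed out that the corresponding problem for the other families was open. Normalizers of extraspecial groups were settled in \cite{KT2} for odd $p$ and by Lee \cite{L2} for $p=2$.

Here we treat all finite groups at once. Let $\cX$ be the group of multiplicative characters, and record $\cH$ by its \emph{divisor} $\dv\cH=\sum\chi_i-\sum\rho_j$ in the group ring $\mathbb{Z}[\cX]$. Write $\Char(N,\alpha)$ for the set, or the sum, of all $\xi\in\cX$ with $\xi^N=\alpha$, and put $\Char(N)=\Char(N,\one)$; we allow $p\mid N$. Call $\cH$ \emph{standard} if $\dv\cH$ is an element of $\cX$ times one of
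\begin{align}
&\pm\bigl(\Char(A+B,\alpha\beta)-\Char(A,\alpha)-\Char(B,\beta)\bigr),\tag{I}\label{I}\\
&\Char(A,\alpha)-\Char(B,\beta),\tag{II}\label{II}\\
&\Char(MAB)-\Char(A,\alpha)-\Char(B,\beta).\tag{III}\label{III}
\end{align}
In all three, $A$ and $B$ are coprime positive integers. In \eqref{I} we require $p\mid AB(A+B)$. In \eqref{II} and \eqref{III}, $M$ is a positive integer, $\alpha^M=\beta^M=\one$, and each of $MA$, $MB$ is prime to $p$ and is either $1$ or of the form $p^i+1$ with $i\geq0$. Our main result, Theorem \ref{main}, is the following.
\begin{quote}
\emph{Suppose that $\cH$ is not Kummer induced, and that $D\geq29$ or $p\geq17$. Then $\cH$ has finite geometric monodromy group if and only if it is standard.}
\end{quote}
A Kummer induced $\cH$ is induced from a hypergeometric sheaf of smaller rank, and has finite monodromy exactly when that sheaf does. So for $p\geq17$ the classification is complete in every rank. Both bounds are optimal. For $D\leq 28$ and $p\leq13$ we show that there are finitely many nonstandard examples up to twist, but we do not list them.

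The three families are built from known examples, due to Kubert, Gross, Pink, Sawin, Katz and Tiep; see \cite{Gr,KA1,KT2,KT3,KT5,KT4} for these and their monodromy groups. The sheaves of \cite{L1} form the part of \eqref{I} with group of type $\PSL_n(q)$. What is new is that the list is complete. The proof uses the classification of finite simple groups through \cite{KT2}. The preprint \cite{L2} is used only when $p=2$ and $D$ is a power of $2$.

Section 1 collects the results we quote and deals with sheaves coming from permutation representations. Section 2 contains two lemmas on Weil representations. In section 3 we find the local monodromies of a hypergeometric sheaf of symplectic or unitary type. We use all constituents of the total Weil representation together, a device from \cite[Sections 5 and 9]{KT2}, and we read off the tame part at $\infty$ from a parabolic subgroup. Section 4 removes three false candidates with Katz's $V$-test, which serves a similar purpose in \cite{L1}. The classification is proved in section 5, and section 6 discusses the exceptions.

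\section{Preliminary Results and Notation}

All sheaves are lisse $\Ql$-sheaves on $\Gm/\overline{\mathbb{F}_p}$, with $\ell\neq p$, viewed as representations of $\pi_1=\pi_1(\Gm/\overline{\mathbb{F}_p})$. We identify $\Ql$ with $\mathbb{C}$. For $x\in\{0,\infty\}$, let $P(x)\lhd I(x)$ be the wild inertia and inertia groups, and let $\gamma_x$ topologically generate a complement to $P(x)$. This complement maps isomorphically onto the tame quotient of $\pi_1$, whose characters of finite order form $\cX$. We write $\cL_\xi$ for the Kummer sheaf of $\xi\in\cX$. For odd $p$, the quadratic character is denoted by $\kappa$.

By a \emph{hypergeometric sheaf} we mean a multiplicative translate of $\mathcal{H}yp_\psi(\chi_1,\dots,\chi_D;\rho_1,\dots,\rho_m)$, where $D>m$ and no upstairs character $\chi_i$ equals a downstairs character $\rho_j$. Such a sheaf $\cH$ is irreducible, and its divisor determines it up to translation. Put $W=D-m$, which is the degree of the divisor, and let $G$ be the geometric monodromy group.

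\begin{prop}[{\cite[8.4.2, 8.5.3]{ESDE}, \cite[1.14]{GKM}, \cite[Proposition 4.10]{KT2}, \cite[Proposition 5.9]{KRLT4}}]\label{basic}\leavevmode
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\cH$ is tame at $0$. At $\infty$ it is $\Tame\oplus\Wild$, with $\Wild$ irreducible of dimension $W$ and slope $1/W$. Conversely, an irreducible sheaf with finite monodromy which is tame at $0$ and has Swan conductor $1$ at $\infty$ is hypergeometric.
\item If $G$ is finite, then $\cH|_{I(0)}=\bigoplus\cL_{\chi_i}$ and $\Tame=\bigoplus\cL_{\rho_j}$, and both are multiplicity-free.
\item $\Wild|_{P(\infty)}$ is multiplicity-free, $\gamma_\infty$ permutes its constituents transitively, and $\gamma_\infty$ has no repeated eigenvalue on $\Wild$.
\end{enumerate}
\end{prop}

Slopes in rank one are integers, so by (a), \emph{if $G$ is finite and $W\geq2$, every linear character of $G$ is tame}. For any sheaf $\mathcal{F}$ with finite monodromy put
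$$\dv\mathcal{F}=\sum_{\xi\in\cX}\bigl(\dim\Hom_{I(0)}(\cL_\xi,\mathcal{F})-\dim\Hom_{I(\infty)}(\cL_\xi,\mathcal{F})\bigr)\,\xi .$$
If $\mathcal{F}$ is tame at $0$ and has Swan conductor $1$ at $\infty$, then it is the direct sum of some Kummer sheaves and one hypergeometric sheaf, whose divisor is $\dv\mathcal{F}$.

The next lemma lifts projective representations as in \cite[Section 2]{KT2}. It will tie the local monodromies at $0$ and $\infty$ to each other.

\begin{lem}\label{lift}
Let $R:\Gamma\to\GL_D(\mathbb{C})$ be a representation of a finite group, such that the elements acting as scalars form a central subgroup $Z$. Suppose that $G$ is finite and contained in $\mathbb{C}^\times R(\Gamma)$. Then $\cH\cong\cL\otimes(R\circ\sigma)$ for some $\sigma:\pi_1\to\Gamma$ and some $\cL$ of rank one. If $W\geq2$ and $p\nmid|Z|$, then $\cL$ is a Kummer sheaf.
\end{lem}

\begin{proof}
Since $H^2(\pi_1,Z)=0$, the map $\pi_1\to\Gamma/Z$ given by $\cH$ lifts to $\sigma$, and this defines $\cL$. The character $\cL^{\otimes|Z|}$ factors through $G$, so it is tame if $W\geq2$. If also $p\nmid|Z|$, then $\cL$ is tame.
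\end{proof}

The first case of the following lemma is \cite[Proposition 1.2]{KRLT2}.

\begin{lem}\label{belyi}
Suppose that $G$ is finite, $D>1$, and $\cH$ is not Kummer induced. If $\cH$ is imprimitive, or if $\cH\oplus\Ql$ is a permutation representation, then $\dv\cH$ has the form \eqref{I}.
\end{lem}

\begin{proof}
Either $\cH$ or $\cH\oplus\Ql$ is $f_*\cN$, where $f:X\to\Gm$ is a connected finite \'etale cover of degree $>1$, and $\cN=\Ql$ in the second case. Comparing Euler characteristics gives
$$-1=\operatorname{rank}(\cN)\,\chi(X)-\operatorname{Swan}(\cN).$$
The map $f$ does not factor through a nontrivial Kummer covering. In the first case this is the hypothesis, and in the second $f_*\Ql$ would otherwise contain a nontrivial Kummer sheaf. Hence $\chi(X)<0$. As $X$ has at least two punctures, it is $\mathbb{P}^1$ minus three points, and $\cN$ is tame of rank one. In a suitable coordinate,
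$$f^{\pm1}=cx^A(1-x)^B,\qquad \gcd(A,B)=1,\qquad \cN=\cL_{\alpha}(x)\otimes\cL_{\beta}(1-x).$$
Since $df/f=\pm(A-(A+B)x)\,dx/(x(1-x))$, such an $f$ is \'etale on $X$ if and only if $p\mid AB(A+B)$. Frobenius reciprocity at the three punctures shows that $\dv f_*\cN$ is \eqref{I}.
\end{proof}

We quote two results about the primitive case. In the first, $S$ is the nonabelian composition factor of an almost quasisimple $G$, and $E(G)$ is its layer.

\begin{thm}[Katz--Tiep]\label{KT}
Suppose that $G$ is finite and $\cH$ is primitive. If $D\geq10$, then either $G$ normalizes an irreducible subgroup of extraspecial type (it is an \emph{extraspecial normalizer}), or $G$ is almost quasisimple and $E(G)$ is irreducible \cite[Theorem 5.2.9]{KT4}, \cite[Lemmas 1.1, 1.4]{KT2}.

For any $D$, if $G$ is almost quasisimple and $E(G)$ is irreducible, then one of the following holds \cite[Theorems 6.2, 6.4, 6.6, 7.3]{KT2}.
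\begin{enumerate}[label={\upshape(\alph*)}]
\item $E(G)=\mathsf{A}_{D+1}$ acts on its deleted permutation module.
\item $S=\PSL_2(q)$; or $E(G)$ is the image of an irreducible Weil representation of $\SL_n(q)$ or $\SU_n(q)$ with $n\geq3$, or of $\Sp_{2n}(q)$ with $n\geq2$ and $q$ odd. In these cases $p\mid q$ if $D>22$.
\item $G/\ZG=\mathsf{S}_{12}$, the representation is basic spin of degree $32$, and $\gamma_0$ has order $60$ in $G/\ZG$.
\item $D\leq28$, and $S$ is sporadic, alternating of degree at most $12$, or one of $\PSL_3(4)$, $\PSU_4(3)$, $\Sp_6(2)$, $\Omega_8^+(2)$, ${}^2B_2(8)$, $G_2(3)$, $G_2(4)$.
\end{enumerate}
In case {\upshape(b)}, if $S\neq\PSL_2(q)$, $D\geq29$ and $W\geq2$, then $G/\ZG$ is $\PGL_n(q)$, $\PGU_n(q)$ or $\PSp_{2n}(q)$ respectively \cite[Corollary 8.4]{KT2}.
\end{thm}

\begin{thm}[{\cite[Theorem 9.19]{KT2}; for $p=2$, the main theorem of \cite{L2}}]\label{extra}
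Suppose that $D\geq10$, $\cH$ is primitive, and $G$ is a finite extraspecial normalizer. Then $D=p^n$, and up to twist $\dv\cH$ is $\Char(p^n+1)-\one$, or else $p=2$ and it is
$$\Char(A)-\Char(B)\quad\text{or}\quad\Char(AB)-\Char(A)-\Char(B)$$
with $A=2^a+1$ and $B=2^b+1$ coprime. In particular $\cH$ is standard, with $M=1$.
\end{thm}

\section{Weil Representations of Finite Symplectic and Unitary Groups}

Let $q$ be a power of $p$. We treat two cases together.
\begin{itemize}
\item \emph{Symplectic:} $q$ is odd, $U=\mathbb{F}_q^{2n}$, $\Gamma(U)=\Sp_{2n}(q)$, and $M=2$.
\item \emph{Unitary:} $U=\mathbb{F}_{q^2}^n$, $\Gamma(U)=\GU_n(q)$, and $M=q+1$.
\end{itemize}
Thus $|U|=q^{2n}$, and the scalars in $\Gamma(U)$ form a cyclic group $Z$ of order $M$. Let $\Weil=\Weil(U)$ be a total Weil representation of $\Gamma(U)$; it is faithful of degree $q^n$. In the unitary case we take the one with character $(-1)^n(-q)^{\dim\ker(g-1)}$. For a character $\theta$ of $Z$, let $\Weil_\theta$ be the $\theta$-eigenspace.

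A \emph{Singer torus} is an irreducible cyclic subgroup of $\Gamma(U)$ of order $q^n+1$; in the unitary case it exists only for odd $n$. It is its own centralizer, and every irreducible abelian subgroup of $\Gamma(U)$ lies in one. We use the following standard facts \cite{Ge}.
\begin{enumerate}[label={(W\arabic*)}]
\item $\Weil(U_1\perp U_2)$ restricts to $\Weil(U_1)\otimes\Weil(U_2)$ on $\Gamma(U_1)\times\Gamma(U_2)$.
\item On a Singer torus $C$, $\Weil$ is the regular representation minus one character $\lambda_C$. This character is quadratic in the symplectic case and trivial in the unitary case.
\item Let $U=(L\oplus L')\perp U_1$ with $L,L'$ totally isotropic. Then $\Weil=\bigoplus_{y\in L'}E_y$, and the stabilizer of $L$ permutes the $E_y$ through its action on $L'\cong U/L^\perp$. The Levi subgroup $\GL(L)\times\Gamma(U_1)$ acts as $(\varepsilon\otimes\mathbb{C}[L'])\otimes\Weil(U_1)$, with $E_y=y\otimes\Weil(U_1)$. Here $\varepsilon$ is the quadratic character of the determinant in the symplectic case, and is trivial in the unitary case. The unipotent radical acts trivially on $E_0$, and acts on each $E_y$ through the Heisenberg group of $U_1$.
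\end{enumerate}
The action of an element on $U_1$ can be recovered from its action on the Heisenberg operators. So (W3) has the following consequence.
\begin{enumerate}[resume,label={(W\arabic*)}]
\item An element which is trivial on $L$ and nontrivial on $L^\perp/L$ is nontrivial on every $E_y$.
\end{enumerate}

If $Q\neq1$ is a $p$-subgroup of $\Gamma(U)$, then $U^Q\cap[U,Q]$ is nonzero. It is totally isotropic, because $U^Q=[U,Q]^\perp$.

\begin{lem}\label{pgroup}
The restrictions of the $\Weil_\theta$ to a $p$-subgroup $Q$ differ only by trivial summands.
\end{lem}

\begin{proof}
Take $L$ maximal among the $Q$-stable totally isotropic subspaces. By the preceding remark $Q$ is trivial on $L^\perp/L$, hence on $E_0$. For $x\in Q$ and $1\neq z\in Z$, the element $zx$ fixes no nonzero $y\in U/L^\perp$. Its trace on $\Weil$ is therefore the trace of $z$ on $E_0$, which does not depend on $x$. So the character of $\Weil_\theta$ on $Q$ is $1/M$ times that of $\Weil$, plus a constant.
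\end{proof}

\begin{lem}\label{mfree}
Let $T\leq\Gamma(U)$ be an abelian $p'$-group on which $\Weil$ is multiplicity-free. Then $U=U_1\perp\dots\perp U_t$ and $T=C_1\times\dots\times C_t$, where $C_i$ is a Singer torus of $\Gamma(U_i)$.
\end{lem}

\begin{proof}
Suppose that $T$ stabilizes a totally isotropic $L\neq0$. By Schur--Zassenhaus it lies in a Levi subgroup as in (W3). The trivial character occurs at least twice in $\mathbb{C}[L']$, so $\Weil|_T$ is not multiplicity-free, a contradiction.

Hence all $T$-submodules are nondegenerate, and $U$ is an orthogonal sum of irreducible ones $U_i$. Thus $T\leq\prod C_i$. If the inclusion is proper, some character $(\beta_i)\neq1$ of $\prod C_i$ is trivial on $T$. Since $|C_i|\geq3$, we can choose characters $\alpha_i\notin\{\lambda_{C_i},\lambda_{C_i}\beta_i^{-1}\}$. By (W1) and (W2), both $(\alpha_i)$ and $(\alpha_i\beta_i)$ occur in $\Weil$. They agree on $T$, again a contradiction.
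\end{proof}

\section{The Action of the Inertia Subgroups}

In this section and the next we fix $\sigma:\pi_1\to\Gamma(U)$, put $\cW_\theta=\Weil_\theta\circ\,\sigma$, and assume:
\begin{equation}\label{star}\tag{$\star$}
\text{some }\cW_\theta\text{ is hypergeometric, and no }\cW_\theta\text{ has a constituent of rank one.}
\end{equation}
There is no condition on the rank. By Lemma \ref{pgroup}, every $\cW_\theta$ is tame at $0$ with Swan conductor $1$ at $\infty$. So \emph{every} $\cW_\theta$ is hypergeometric, and all have the same $W$. Put
$$T_0=\langle\sigma(\gamma_0)\rangle Z,\qquad T_\infty=\langle\sigma(\gamma_\infty)\rangle Z,\qquad Q=\sigma(P(\infty))\neq1 .$$
By Proposition \ref{basic}, $\Weil$ is multiplicity-free for $T_0$, and both $\Weil^Q$ and $\Weil/\Weil^Q$ are multiplicity-free for $T_\infty$.

\begin{prop}\label{zero}
Either $T_0$ is a Singer torus, or $T_0=C_1\times C_2$ with Singer tori of orders $q^a+1$ and $q^b+1$, where $a,b\geq1$, $a+b=n$ and $\gcd(q^a+1,q^b+1)=M$.
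\end{prop}

\begin{proof}
Apply Lemma \ref{mfree}. Each $|C_i|$ is divisible by $M>1$ and $T_0$ has two generators, so $t\leq2$. If $t=2$, the cyclic group $T_0/Z$ maps onto a product of groups of orders $(q^a+1)/M$ and $(q^b+1)/M$. These orders are therefore coprime.
\end{proof}

\begin{thm}\label{infty}
There is a $T_\infty$-stable decomposition $U=(L\oplus L')\perp U_1$ as in {\upshape(W3)}, with $|U_1|=q^{2k}$ and $0\leq k<n$, such that the following hold.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\Weil^Q=E_0=\varepsilon\otimes\Weil(U_1)$. In particular $W=(q^n-q^k)/M$.
\item $T_\infty=F\times C_\infty$, where $F\leq\GL(L)$ is irreducible and cyclic of order $q^{n-k}-1$, and $C_\infty$ is a Singer torus of $\Gamma(U_1)$, trivial if $k=0$.
\item If $k\geq1$, then $\gcd(q^{n-k}-1,q^k+1)=\gcd(q^n+1,q^k+1)=M$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $T=T_\infty$. Let $L$ be an irreducible $T$-submodule of $U^Q\cap[U,Q]$, and choose $L'$ and $U_1$ stable under $T$. The group $Q$ is trivial on $L$, hence on $U/L^\perp$, so it stabilizes every $E_y$. Put $E'=\bigoplus_{y\neq0}E_y$. Since $Z$ acts freely on $L'\setminus\{0\}$, the $\theta$-part of $E'$ contains a copy of each $Q$-module $E_y$ with $y\neq0$, for every $\theta$.

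Suppose that $Q$ is nontrivial on $L^\perp/L$. By (W4) it is nontrivial on the $\theta$-part of $E_0$ for some $\theta$, and also on the $\theta$-part of $E'$. Both parts are stable under $I(\infty)$, which contradicts the irreducibility of the wild part of $\cW_\theta$. So $Q$ lies in the unipotent radical, and $E_0\subseteq\Weil^Q$.

Let $C_\infty$ be the kernel of $T$ on $L$. As $T$ is abelian and irreducible on $L'$, this is the stabilizer in $T$ of every nonzero $y\in L'$. Suppose that $E_y^Q\neq0$ for such a $y$, and let $\tau$ be a character of $C_\infty$ occurring in it. Then $(E')^Q$ contains $\Ind_{C_\infty}^T\tau$, hence every extension of $\tau$ to $T$. But $E_0\cong E_y$ as $C_\infty$-modules, so $E_0$ also contains an extension of $\tau$. That extension occurs twice in $\Weil^Q$, which is impossible. This proves (a).

Now $E'$ is totally wild, and each $T$-orbit on $L'\setminus\{0\}$ contributes a nonzero summand to the wild part of each $\cW_\theta$. So there is only one orbit, and the image $F$ of $T$ in $\GL(L)$ is cyclic of order $q^{n-k}-1$. Since $E'=\Ind_{C_\infty}^T\Weil(U_1)$ is multiplicity-free, so is $\Weil(U_1)|_{C_\infty}$. By Lemma \ref{mfree}, $C_\infty$ is a product of Singer tori. It embeds in the cyclic group $T/Z$, so there is at most one factor. As $T$ centralizes $C_\infty$, it acts on $U_1$ through $C_\infty$, and (b) follows.

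Finally, $T/Z$ is cyclic, which gives $\gcd(q^{n-k}-1,q^k+1)=M$ as in Proposition \ref{zero}. The identity $q^n+1=q^{n-k}(q^k+1)-(q^{n-k}-1)$ completes (c).
\end{proof}

\section{Candidate Sheaves and the $V$-test}

Kubert's function on $(\mathbb{Q}/\mathbb{Z})_{p'}$ is defined as follows. For $0\leq r<p^N-1$, the value $V(r/(p^N-1))$ is the sum of the base $p$ digits of $r$, divided by $(p-1)N$. It is subadditive, and $V(px)=V(x)$. Put $v(x)=V(x)-\frac12$ for $x\neq0$, and $v(0)=0$. Then $v$ is odd, and $\sum_{Ay=x}v(y)=v(x)$ for $p\nmid A$. See \cite[Section 13]{G2}.

Fix an isomorphism $\cX\cong(\mathbb{Q}/\mathbb{Z})_{p'}$, and let $a_i,b_j$ correspond to $\chi_i,\rho_j$. The \emph{$V$-test} \cite[Section 13]{G2} says that $G$ is finite if and only if
$$\sum_iV(a_i+x)+\sum_jV(-b_j-x)\geq\frac{D-1}{2}+\frac1D\sum_{i,j}V(a_i-b_j)$$
for all $x$ and every choice of the isomorphism. Put
$$\Phi(x)=\sum_iv(a_i+x)-\sum_jv(b_j+x),$$
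and let $\mu(x)$ be the number of $a_i$ and $b_j$ equal to $-x$. Since $v$ is odd, the inequality is equivalent to
\begin{equation}\label{Vtest}
\Phi(x)\geq\frac{\mu(x)-1}{2}+\frac1D\sum_j\Phi(-b_j).
\end{equation}
A term $\Char(A,\alpha)$ of the divisor, with $p\nmid A$, contributes $v(Ax+\alpha)$ to $\Phi$. If the divisor is invariant under inversion, then $\Phi$ is odd and the last sum vanishes. In that case \emph{finiteness of $G$ implies $|\Phi|\leq\frac12$}.

\begin{prop}\label{false}
Let $p$ be odd, let $a,b,c\geq1$, and put $A=\frac{p^a+1}2$, $B=\frac{p^b+1}2$, $C=\frac{p^c+1}2$. Assume that $\gcd(A,B)=1$. Then none of the following is the divisor of a hypergeometric sheaf with finite monodromy:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $\Char(2AB)-\Char(A,\kappa)-\Char(B,\kappa)-\Char(C,\kappa)+\kappa$;
\item $\Char(2AB)-\Char(A)-\Char(B)+\one-\kappa$, with $A$ even;
\item $(\Char(A)-\one)-\kappa\,(\Char(B)-\one)$.
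\end{enumerate}
\end{prop}

\begin{proof}
All three are invariant under inversion, so it is enough to find $x$ with $|\Phi(x)|>\frac12$. The exponents $a$ and $b$ have different $2$-adic valuations, for otherwise $(p^{\gcd(a,b)}+1)/2$ would divide $A$ and $B$. By the digits of $r/(p^N-1)$ we mean the $N$ base $p$ digits of $r$. All digits of $\frac12$ equal $h=(p-1)/2$.

(1) Take $N$ large and $x=(p-1)/(p^N-1)$. The nonzero digits of $2ABx$ are four digits $h$, in positions $0,a,b,a+b$. So $v(2ABx)=-\frac12+\frac2N$. Each of $Ax+\frac12$, $Bx+\frac12$, $Cx+\frac12$ has two digits $2h$ and all others $h$, so $v=\frac1N$ there. The digits of $x+\frac12$ are $h-1,h+1,h,h,\dots$, so $v(x+\frac12)=0$. Hence $\Phi(x)=-\frac12-\frac1N$.

(2) Here $B$ is odd, $a$ is odd, and $b$ is even, so $b\geq2$. Take $N$ large and $x=\frac12+(p+1)/(p^N-1)$, and put $\eta=1/((p-1)N)$. The numbers $2ABx$ and $Ax$ have four and two nonzero digits respectively, all equal to $h+1$. The digits of $Bx$ are $0$ in positions $0,b$, are $h+1$ in positions $1,b+1$, and are $h$ elsewhere. Thus
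\begin{gather*}
v(2ABx)=-\tfrac12+2(p+1)\eta,\qquad v(Ax)=-\tfrac12+(p+1)\eta,\qquad v(Bx)=(3-p)\eta,\\
v(x)=2\eta,\qquad v(x+\tfrac12)=-\tfrac12+2\eta .
\end{gather*}
Hence $\Phi(x)=\frac12+\frac2N$.

(3) Exchanging $A$ and $B$ replaces $\Phi(x)$ by $-\Phi(x+\frac12)$. So we may assume that $B$ is odd, and then
$$\Phi(x)=v(Ax)-v(x)-v(Bx+\tfrac12)+v(x+\tfrac12).$$
Let $N=a+b$. Translation by $a$ on $\mathbb{Z}/N$ has orbits of odd length $l=N/\gcd(a,b)\geq3$. Choose $e:\mathbb{Z}/N\to\{0,1\}$ such that $e_i\neq e_{i-a}$ for all but one $i$ in each orbit. The proportion of $i$ with $e_i\neq e_{i-a}$ is $\delta=1-1/l$. The same holds with $b$ in place of $a$, since $b\equiv-a$.

For a sequence of integers $(y_i)$ indexed by $\mathbb{Z}/N$, write $[y_i]=\sum_{i=0}^{N-1}y_ip^i/(p^N-1)\in\mathbb{Q}/\mathbb{Z}$. Then $[py_{i+1}-y_i]=0$ and $[y_{i-s}]=p^s[y_i]$. Put
$$x_i=|e_{i+1}-e_i|,\qquad z_i=\tfrac12(x_i+pe_{i+1}-e_i)\in\mathbb{Z},\qquad x=[x_i]=2[z_i].$$
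For $s\in\{a,b\}$ let $d_i=|e_i-e_{i-s}|$, and put
$$y_i=\tfrac12(x_i+x_{i-s}+pd_{i+1}-d_i).$$
Then $y_i=z_i+z_{i-s}-(pg_{i+1}-g_i)$ with $g_i=e_ie_{i-s}$, so $[y_i]=\frac{p^s+1}{2}x$. Replacing $d$ by $1-d$ adds $h-(pd_{i+1}-d_i)$ to $y_i$, and so adds $\frac12$ to $[y_i]$.

For either choice of $d$, the integer $y_i$ is $0$ or $1$ when $d_{i+1}=0$, and is $h$ or $h+1$ when $d_{i+1}=1$. As $d$ is not constant, the $y_i$ are digits which are neither all $0$ nor all $p-1$. Summing them gives
$$v(Ax)=v(x)+\frac\delta2,\qquad v(Bx+\tfrac12)=v(x)+\frac{1-\delta}2 .$$
Here $x\neq0$; in fact the $x_i$ are not all equal, since otherwise $d$ would be constant. So $x+\frac12=[x_i+h]$ is nonzero too, and $v(x+\frac12)=v(x)+\frac12$. Therefore $\Phi(x)=\delta\geq\frac23$.
\end{proof}

\begin{thm}\label{weil}
Under \eqref{star}, every $\cW_\theta$ is standard, with $M=|Z|$. More precisely, its divisor has the form \eqref{II} with $(MA,MB)=(q^n+1,q^k+1)$ and $0\leq k<n$, or the form \eqref{III} with $(MA,MB)=(q^a+1,q^b+1)$ and $a+b=n$.
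\end{thm}

\begin{proof}
Characters of $T_0$ and of $T_\infty$ pull back through $\sigma$ to elements of $\cX$. Pullback is injective on the characters with a given restriction to $Z$. Let $\lambda_0$ be the product of the characters $\lambda_{C_i}$ over the Singer factors of $T_0$. Let $\lambda_\infty=\varepsilon\lambda_{C_\infty}$, with $\lambda_\infty=\varepsilon$ if $k=0$. For $x\in\{0,\infty\}$, let $\xi_x\in\cX$ be the pullback of $\lambda_x$, and let $\delta_x$ be $1$ if $\lambda_x|_Z=\theta$ and $0$ otherwise. In the unitary case $\xi_0=\xi_\infty=\one$, and $k\equiv n\pmod2$ because $L$ is an $\mathbb{F}_{q^2}$-space. In the symplectic case $\xi_0,\xi_\infty\in\{\one,\kappa\}$.

\smallskip
(1) \emph{$T_0$ is a Singer torus.} Put $A=(q^n+1)/M$ and $B=(q^k+1)/M$. The characters of $T_0$ above $\theta$ pull back to a coset of $\Char(A)$ in $\Char(MA)$, that is, to $\Char(A,\alpha)$ with $\alpha^M=\one$. By (W2), the upstairs characters are $\Char(A,\alpha)-\delta_0\xi_0$.

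If $k=0$, we are in the symplectic case and $\dv\cW_\theta=\Char(A,\alpha)-\delta_0\xi_0-\delta_\infty\xi_\infty$. Its degree is $W=A-1$, so it has the form \eqref{II} with $B=1$.

If $k\geq1$, then Theorem \ref{infty} gives $\gcd(A,B)=1$ and, in the same way,
$$\dv\cW_\theta=\Char(A,\alpha)-\delta_0\xi_0-\Char(B,\beta)+\delta_\infty\xi_\infty,\qquad\beta^M=\one .$$
The degree is $W=A-B$, so $\delta_0=\delta_\infty$. We obtain \eqref{II} unless $\delta_0=1$ and $\xi_\infty=\kappa\xi_0$. In that event the two cosets contain $\xi_0$ and $\xi_\infty$ respectively, so the divisor is $\xi_0$ times the one excluded in Proposition \ref{false}(3).

\smallskip
(2) \emph{$T_0=C_1\times C_2$ and $k=0$.} Put $A=(q^a+1)/M$ and $B=(q^b+1)/M$, which are coprime. The group $T_0$ has exponent $MAB$, and its $MAB$ characters above $\theta$ pull back to $\Char(MAB)$. By (W1) and (W2) we must remove those whose second component is $\lambda_{C_2}$, and those whose first component is $\lambda_{C_1}$. The two sets meet at most in $\lambda_0$. Thus
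$$\dv\cW_\theta=\Char(MAB)-\Char(A,\alpha)-\Char(B,\beta)+\delta_0\xi_0-\delta_\infty\xi_\infty,\qquad\alpha^M=\beta^M=\one .$$
The degree is $W=MAB-A-B$, so $\delta_0=\delta_\infty$. We obtain \eqref{III} unless $\delta_0=1$ and $\xi_\infty=\kappa\xi_0$. In that event twist by $\xi_0$. The upstairs characters become $\Char(2AB)\setminus(\Char(A)\cup\Char(B))$, and the downstairs character becomes $\kappa$. These are disjoint, so $AB$ is even. This contradicts Proposition \ref{false}(2).

\smallskip
(3) \emph{$T_0=C_1\times C_2$ and $k\geq1$.} We show that this does not happen. In the unitary case $a,b,k$ would all be odd, contrary to $k\equiv a+b\pmod2$. In the symplectic case we compute the divisor for trivial $\theta$.

Consider a product of cyclic groups of orders $2A'$ and $2A''$, with $\gcd(A',A'')=1$, containing $Z$ diagonally and with cyclic quotient by $Z$. Let $\lambda$ be the quadratic character of the first factor. The characters $(\lambda,\nu)$ trivial on $Z$ are then exactly the $A''$-th roots of the quadratic character of the quotient. Indeed, there are $A''$ of them, their orders divide $2A''$, and $(\lambda,\nu)^{A''}\neq1$. The last point is clear for odd $A''$. For even $A''$, $A'$ is odd, so $\nu(-1)=\lambda(-1)=-1$ and $\nu^{A''}\neq1$.

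Apply this twice to $T_0$, and once to $T_\infty=F\times C_\infty$ with $\lambda=\varepsilon$. With $A,B$ as in (2) and $C=(q^k+1)/2$, we get
$$\dv\cW_{1}=\Char(2AB)-\Char(A,\kappa)-\Char(B,\kappa)-\Char(C,\kappa)+(\delta_0+\delta_\infty)\kappa .$$
The degree is $W=2AB-A-B-C+1$, so $\delta_0+\delta_\infty=1$. This contradicts Proposition \ref{false}(1).
\end{proof}

\section{Finiteness of the Geometric Monodromy Groups}

We first give a uniform proof of finiteness which covers all values of the parameters.

\begin{prop}\label{finite}
Every standard hypergeometric sheaf has finite geometric monodromy group.
\end{prop}

\begin{proof}
Twisting does not affect finiteness. For \eqref{I}, take $f$ and $\cN$ as in the proof of Lemma \ref{belyi}. The sheaf $f_*\cN$ has finite monodromy and Euler characteristic $-1$. After replacing $f$ by $1/f$ if necessary, it is tame at $0$ with Swan conductor $1$ at $\infty$. Its hypergeometric summand has divisor \eqref{I}, with the sign which makes the degree positive.

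For \eqref{II} and \eqref{III}, put $u=Ax+\alpha$, $w=Bx+\beta$ and $y=MABx=MBu=MAw$. Then $\Phi(x)$ is $v(u)-v(w)$ or $v(y)-v(u)-v(w)$ respectively.

Suppose that $y=0$. Then $-u$ is a power of $p$ times $u$, so $v(u)=0$. Likewise $v(w)=0$, and hence $\Phi(x)=0$. This applies whenever $\mu(x)\neq0$, and $\mu\leq 1$ everywhere. So the last sum in \eqref{Vtest} vanishes, and it remains to prove $\Phi(x)\geq-\frac12$ when $y\neq0$.

In that case $u,w\neq0$. Subadditivity and the shape of $MA$ and $MB$ give $V(\pm y)\leq2V(\pm u)$ and $V(\pm y)\leq2V(\pm w)$. For \eqref{II},
$$\Phi(x)=V(u)+V(-w)-1\geq\tfrac12\bigl(V(y)+V(-y)\bigr)-1=-\tfrac12 .$$
For \eqref{III},
\[\Phi(x)=V(y)+V(-u)+V(-w)-\tfrac32\geq V(y)+V(-y)-\tfrac32=-\tfrac12 .\qedhere\]
\end{proof}

\begin{thm}\label{main}
Let $\cH$ be an irreducible hypergeometric sheaf of type $(D,m)$, $D>m$, in characteristic $p$, which is not Kummer induced. Suppose that $D\geq29$ or $p\geq17$. Then $\cH$ has finite geometric monodromy group if and only if it is standard.
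\end{thm}

\begin{proof}
By Proposition \ref{finite}, it remains to show that $\cH$ is standard when $G$ is finite. If $D=1$, then $p$ is odd and the divisor is a twist of $\Char(2)-\one$. By Lemma \ref{belyi} we may therefore assume that $D>1$ and $\cH$ is primitive. In this proof $Q$ denotes the image of $P(\infty)$ in $G$. It is not central, by Proposition \ref{basic}, so $p$ divides $|G/\ZG|$.

\smallskip
(1) \emph{We may assume that $G$ is almost quasisimple and $E(G)$ is irreducible.}

For $D\geq10$ this follows from Theorems \ref{KT} and \ref{extra}. Let $D\leq9$, so that $p\geq17$. By primitivity, the generalized Fitting subgroup acts homogeneously. It is a central product of $\ZG$ and at most three factors, each quasisimple or of extraspecial type, and the product of their degrees divides $D$. The group $G/\ZG$ acts faithfully on it by conjugation. Groups of extraspecial type of degree at most $9$, and quasisimple groups of degree at most $4$, have no automorphism of prime order greater than $7$. So some quasisimple factor has degree at least $5$, hence degree $D$, as required.

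\smallskip
(2) \emph{Theorem \ref{KT}(a) holds, or Theorem \ref{KT}(b) holds with $p\mid q$.}

We begin with an observation. Suppose that a Sylow $p$-subgroup of $G/\ZG$ has order $p$, and that its normalizer induces $e$ automorphisms on it. Then $Q$ is abelian, so by Proposition \ref{basic}(c), $\gamma_\infty$ transitively permutes $W$ distinct linear characters of $Q$. By coprime action $\gamma_\infty^e$ centralizes $Q$, so $W\leq e$. Thus a noncentral $x\in Q$ has at most $e$ eigenvalues different from $1$, counted with multiplicity.

In case (c) of Theorem \ref{KT} we have $p\in\{7,11\}$. The observation gives $|\operatorname{Trace}x|\geq32-2\cdot10=12$. But the basic spin character has absolute value $4$ on $7$-cycles and $1$ on $11$-cycles.

In case (d), and in case (b) with $p\nmid q$, we have $D\leq28$ and $D\leq22$ respectively, so $p\geq17$. The group orders and character degrees (see \cite{Atlas}, and the character table of $\SL_2(q)$) leave only the following pairs $(S,p)$:
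\begin{gather*}
(M_{23},23),\ (M_{24},23),\ (Co_1,23),\ (Co_2,23),\ (Co_3,23),\ (J_3,17),\ (J_3,19),\ (Ru,29),\\
(\PSL_2(16),17),\ (\PSL_2(37),19).
\end{gather*}
For $J_3$ we have $D=18$ and $G/\ZG=J_3$. In every one of these cases the observation applies with $e\leq(p-1)/2$, so $x$ has at most $(p+1)/2$ distinct eigenvalues. The character tables show that it has at least $p-2$, a contradiction.

\smallskip
(3) \emph{Alternating groups.}

In case (a), Lemma \ref{lift} applies to $\Gamma=\mathsf{S}_{D+1}$ and its deleted permutation module. The sheaf $\cL$ is tame even if $W=1$. Indeed, $\sigma(P(0))$ acts by scalars, so it is trivial, and $\cL$ is tame at $0$. For $x\in P(\infty)$, the number $\cL(x)^{-1}$ is then an eigenvalue of the permutation $\sigma(x)$ with multiplicity at least $D-1>(D+1)/2$, so it equals $1$. Now Lemma \ref{belyi}, applied to $\cH\otimes\cL^{-1}$, shows that $\cH$ is standard.

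\smallskip
(4) \emph{Groups of Lie type in characteristic $p$.}

Here either $D\geq29$, or $S=\PSL_2(p)$ with $p\geq17$ and $D\geq8$. If $W=1$, the normal closure of $Q$ is a complex reflection group containing $E(G)$. By \cite{ST}, $S$ would then be $\mathsf{A}_D$, $\mathsf{A}_{D+1}$ or $\Omega_8^+(2)$, which it is not. So $W\geq2$.

We claim that $G/\ZG\leq\PGL_2(q)$ if $S=\PSL_2(q)$. The image of $G$ in $\operatorname{Gal}(\mathbb{F}_q/\mathbb{F}_p)$ is cyclic, hence tame, hence generated by $\gamma_0$. Suppose that its order is $r>1$, and write $q=s^r$. By Lang's theorem, the image of $\gamma_0^r$ in $\PGL_2(q)$ has the order of an element of $\PGL_2(s)$, so at most $s+1$. Since $\gamma_0$ has $D$ distinct eigenvalues,
$$\max\bigl(29,\tfrac12(s^r-1)\bigr)\leq D\leq r(s+1).$$
This has no solution with $r,s\geq2$, and the claim follows. If $D=(q\pm1)/2$, then even $G/\ZG=\PSL_2(q)$, because diagonal automorphisms move these representations.

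Together with the last assertion of Theorem \ref{KT} and Schur's lemma, this gives $G\leq\mathbb{C}^\times R(\Gamma)$ for one of the following pairs $(\Gamma,R)$.
\begin{enumerate}[label=(\roman*)]
\item $\Gamma=\GL_n(q)$ with $n\geq2$, and $R$ is monomial of degree $(q^n-1)/(q-1)$.
\item $\Gamma=\PGL_n(q)$ with $n\geq2$, and $R$ is the deleted permutation module on $\mathbb{P}^{n-1}(\mathbb{F}_q)$.
\item $\Gamma=\GU_n(q)$ with $n\geq2$, or $\Gamma=\Sp_{2n}(q)$ with $n\geq1$, and $R=\Weil_\theta$.
\end{enumerate}
The representations of $\SL_2(q)$ of degrees $q+1$, $q$, $q-1$ and $(q\pm1)/2$ appear here for $\GL_2(q)$, $\PGL_2(q)$, $\GU_2(q)$ and $\Sp_2(q)$ respectively.

Case (i) contradicts primitivity. In the other cases, Lemma \ref{lift} shows that $\cH$ is a Kummer twist of $R\circ\sigma$. In case (ii) we conclude by Lemma \ref{belyi}. In case (iii), $\sigma(\pi_1)$ contains the perfect group $\SU_n(q)$ or $\Sp_{2n}(q)$, which has no nonzero fixed vector in $\Weil$. So \eqref{star} holds, and Theorem \ref{weil} finishes the proof.
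\end{proof}

The last step also tells us which sheaves can have a given unitary or symplectic composition factor.

\begin{crl}
Suppose that $\cH$ is primitive, $D\geq29$, and $G$ is finite and almost quasisimple, with $S=\PSU_n(q)$, $n\geq3$, or $S=\PSp_{2n}(q)$, $n\geq2$. Then $\cH$ is a Kummer twist of a sheaf described in Theorem \ref{weil}, with the same $n$ and $q$, and with $M=q+1$ or $M=2$ respectively. In the unitary case it has the form \eqref{II} for odd $n$ and \eqref{III} for even $n$.
\end{crl}

\section{The Exceptional Sheaves}

Call a hypergeometric sheaf \emph{exceptional} if it has finite monodromy and is neither standard nor Kummer induced.

\begin{crl}
Up to Kummer twist and multiplicative translation, there are only finitely many exceptional sheaves in all characteristics together.
\end{crl}

\begin{proof}
An exceptional sheaf has $p\leq13$ and $D\leq28$ by Theorem \ref{main}, and it is primitive by Lemma \ref{belyi}. Abelian normal subgroups of $G$ are therefore central, and Jordan's theorem bounds $|G/\ZG|$. After a twist, $\det\cH$ has order dividing $p$ by \cite[8.11.6]{ESDE}, so $|\ZG|$ divides $pD$. This bounds $|G|$, and with it the orders of all upstairs and downstairs characters.
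\end{proof}

\begin{rmk}
Both bounds in Theorem \ref{main} are optimal. In \cite{KRLT4} there is a hypergeometric sheaf with $(D,p)=(28,5)$ whose monodromy group is finite and almost quasisimple with $S=Ru$, and one with $(D,p)=(14,13)$ and $S=G_2(3)$. These simple groups have no proper subgroup of index at most $29$, and their covers act irreducibly. So the two sheaves are primitive and do not have the form \eqref{I}.

The rank of a sheaf of the form \eqref{II} or \eqref{III} satisfies $|D-q^n/M|<1$ for some power $q$ of $p$, some $n\geq0$ and some $M\in\{1,2,q+1\}$. This fails for $(D,p)=(28,5)$ and for $(D,p)=(14,13)$. Hence both sheaves are exceptional.
\end{rmk}

\end{document}
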